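\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\silt}{\mathsf{silt}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
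\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\newcommand{\zD}{\Delta}

\begin{document}

\title{Algebras with the silting theory of a gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Schroll realized silting mutation for a gentle algebra by exchanging arcs on a marked surface, and silting reduction by cutting the surface. We extend both results to gentle algebras with coefficients in an arbitrary local system of finite dimensional local algebras. We then show that this is the exact range of the geometric realization, provided that the surface has at least three $\circ$-points and no short polygon: every finite dimensional algebra whose poset of silting objects is that of the surface is derived equivalent to one of these algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

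A gentle algebra $A$ is encoded by a dissected marked surface $(S,M,\zD_A)$. The indecomposable objects of $K^b(\proj A)$ are given by graded curves on this surface, and morphisms by their intersections \cite{HKK17,OPS18}. In this model silting objects become graded dissections \cite{APS19}.

The two basic operations of silting theory are mutation \cite{AI12} and reduction \cite{AI12,IY18}. Chang and Schroll proved that the mutation at an indecomposable summand exchanges one arc of the dissection according to an explicit rule \cite[Theorem 1]{CS20}. They also proved that the orbit category of the reduction at an arc which is not a loop is modelled by the surface cut along that arc \cite[Theorem 3]{CS20}. Chang, Jin and Schroll \cite{CJS22} strengthened the second result to a triangle equivalence and allowed several arcs, including loops. Jin, Schroll and Wang \cite{JSW23} applied this to the completion of presilting objects.

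These results rest on the classification of all indecomposable complexes. In this paper we ask for which algebras the silting theory is governed by the surface, even when no such classification is available.

Let $\pi$ be the fundamental group of the punctured surface. It grades $A$. Given a finite dimensional local algebra $R$, not necessarily commutative, and a homomorphism $\rho\colon\pi\to\Aut R$, the \emph{twisted product} $R\otimes_\rho A$ is the space $R\otimes A$ with multiplication
\[
(r\otimes a)(s\otimes b)=r\rho_g(s)\otimes ab\qquad\text{for $a$ of degree $g\in\pi$.}
\]
Thus each arrow commutes with $R$ up to a freely chosen automorphism. Twisted products are wild in general. They are examples of \emph{thickenings} of $A$ (Definition \ref{def:thickening}), as are the flat deformations of $A$ over commutative finite dimensional local algebras. Our first two results extend the theorems of Chang and Schroll.

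\begin{introtheorem}[Theorem \ref{thm:mutation}]\label{A}
Let $\Lambda$ be a thickening of a gentle algebra $A$. The basic presilting objects of $K^b(\proj\Lambda)$ are in bijection with the presilting collections $L$ of graded arcs on the surface of $A$. Write $X_L$ for the object given by $L$. Then $X_L$ is silting if and only if $L$ is a dissection, and for every arc $\zg$ of a silting dissection $\zD$ we have
\[
\mu^\pm_{X_\zg}(X_\zD)\cong X_{\mu^\pm_\zg(\zD)}.
\]
Moreover, the posets of silting objects of $\Lambda$ and of $A$ are isomorphic.
\end{introtheorem}

\begin{introtheorem}[Theorem \ref{thm:reduction}]\label{B}
Let $\Lambda=R\otimes_\rho A$, let $X_L$ be any basic presilting object, and let $A_L$ be a graded gentle algebra of the surface cut along $L$. There is a triangle equivalence
\[
K^b(\proj\Lambda)/\thick X_L\simeq\per(R\otimes_\rho A_L).
\]
The graded morphism space between two arcs in this category is obtained from the one for $R=k$ by tensoring with $R$.
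\end{introtheorem}

Our main result is a converse. Call a polygon of $\zD_A$ \emph{short} if it contains at most two arrows and its $\bullet$-point is either a puncture or the only $\bullet$-point on its boundary component.

\begin{introtheorem}[Theorem \ref{thm:converse}]\label{C}
Let $A$ be a gentle algebra whose surface has at least three $\circ$-points and no short polygon. For any finite dimensional algebra $\Lambda$ the following are equivalent.
\begin{enumerate}
\item The posets of silting objects of $\Lambda$ and of $A$ are isomorphic.
\item $\Lambda$ is derived equivalent to a twisted product $R\otimes_\rho A$.
\end{enumerate}
\end{introtheorem}

There is no restriction on the genus or on the global dimension, and the isomorphism in (1) need not come from a functor. So an abstract isomorphism of posets already forces both mutation and reduction to be geometric. If $\Lambda$ has finite global dimension, it forces $\Lambda$ to be derived equivalent to $A$ itself (Corollary \ref{cor:gldim}). The condition on short polygons cannot be dropped (Example \ref{ex:short}). We do not determine which further algebras occur when it fails, and we do not know whether three $\circ$-points are needed.

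Lifting complexes along deformations goes back to Rickard \cite{R91}. Eisele \cite{E21}, Gnedin \cite{G22} and Fushimi \cite{F26} proved that silting theory is invariant under suitable changes of a commutative local base ring. Together with \cite{CS20}, their work covers the silting objects in Theorem \ref{A} for deformations over a commutative base. Aihara and Honma \cite{AH21} treated untwisted tensor products of a local algebra with a silting-discrete algebra, and Fukaya categories of surfaces with coefficients are studied in \cite{M26}. We use the familiar obstruction argument for lifting. The additional difficulty is that monodromy moves band objects, and we deal with it by twisting with unipotent local systems.

The problem of recovering an algebra from its two-term silting poset was considered by Kase \cite{K17}. Our proof of Theorem \ref{C} uses silting reduction to attach a functor to every $\circ$-point. These functors reconstruct the embedding of a gentle algebra into a product of triangular matrix algebras which underlies the work of Burban and Drozd \cite{BD17}. We also borrow from \cite{CS22,CHS23} the relation between exceptional dissections and the Hurwitz action.

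Section \ref{sec:prelim} contains the background. Thickenings are introduced in Section \ref{sec:thick}, together with two lemmas on their complexes. Sections \ref{sec:mutation} and \ref{sec:reduction} treat mutation and reduction, and Section \ref{sec:converse} proves the converse.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$. Modules are right modules, and maps are composed from right to left. For a finite dimensional algebra $\Lambda$ we put $\K(\Lambda)=K^b(\proj\Lambda)$. We write $\cHom$ for morphism complexes and $\Hom^\bullet(X,Y)=\bigoplus_i\Hom(X,Y[i])$. Throughout, $A$ is a connected finite dimensional gentle algebra.

\subsection{Marked surfaces and derived categories}
We use the surface model $(S,M,\zD_A)$ as presented in \cite[Section 1]{CS20}. Let $S^\times$ be $S$ with its punctures removed, and let $\pi=\pi_1(S^\times)$, a free group. By an \emph{arc} we mean a $\circ$-arc. The ends of arcs at a $\circ$-point are linearly ordered anticlockwise, and a \emph{corner} is a pair of ends $x<y$ at the same $\circ$-point. The \emph{value} $f(x)$ of an end of a graded arc is the value of the grading at the nearest crossing with the dual dissection. The corner $x<y$ has \emph{degree} $f(y)-f(x)$.

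We need the following facts from \cite[Theorems 2.12, 3.3 and 4.1]{OPS18} and \cite[Section 3]{APS19}.

\begin{itemize}
\item[(G1)] The indecomposable objects of $\K(A)$ are the string complexes $P_\zg$ of graded arcs and the band complexes $P(c,W)$. Here $c$ is a graded primitive closed curve and $W$ is a finite dimensional indecomposable $k[x^{\pm1}]$-module. A band complex has a self-extension of degree one.
\item[(G2)] A basis of $\Hom^\bullet(P_\za,P_\zb)$ is given by the corners from $\za$ to $\zb$, the interior crossings, and the identity if the arcs coincide. A crossing gives two morphisms in opposite directions whose degrees add up to $1$.
\item[(G3)] The cone of the morphism of a corner is the arc obtained by smoothing that corner.
\item[(G4)] Let $\zD$ be an admissible dissection with arbitrary gradings, and put $P_\zD=\bigoplus_{\zg\in\zD}P_\zg$. Then $A(\zD)=\End^\bullet(P_\zD)$ is the graded gentle algebra whose nonzero nontrivial paths are the corners of $\zD$. Both its quiver and the union of the arcs of $\zD$ are deformation retracts of $S^\times$.
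\item[(G5)] A set $L$ of graded arcs with distinct underlying arcs is a \emph{presilting collection} if it has no interior crossings and no corners of positive degree. The objects $P_L$ are precisely the basic presilting objects. Every such $L$ lies in an admissible dissection, and $P_L$ is silting if and only if $L$ is itself an admissible dissection, called a \emph{silting dissection}.
\end{itemize}

By (G4), every arc $\zg$ is homotopic to a reduced edge path in $\zD$. By (G3), $P_\zg$ lies in the thick subcategory generated by the arcs of this path. In particular, $P_\zD$ generates $\K(A)$.

A \emph{small loop} is a loop bounding a once-punctured monogon. Consider a polygon of $\zD_A$ containing $j$ arrows. The string complex running along its sides, and invariance of winding numbers, give the following.
\begin{itemize}
\item[(G6)] If the polygon contains a puncture, then the corner of a small loop around that puncture has degree $1-j$. If it contains the only $\bullet$-point of a boundary component, then the corner of the loop running along that component has degree $j$.
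\end{itemize}

The \emph{cut surface} $S_L$ is obtained by cutting along the arcs of $L$ and contracting the new boundary segments \cite{CS20,CJS22}. If $\zg$ is a simple arc and not a loop, then $S_\zg$ is a possibly disconnected marked surface with as many $\circ$-points as $S$.

\subsection{Silting objects}
Let $\silt\Lambda$ be the set of isomorphism classes of basic silting objects of $\K(\Lambda)$. It is ordered by $T\geq W$ if $\Hom(T,W[>0])=0$. A direct summand of a silting object is \emph{partial silting}. For $T=Q\oplus U$, the left mutation $\mu^+_U(T)$ replaces $U$ by the cone of its minimal left $\add Q$-approximation. The right mutation $\mu^-_U(T)$ is dual.

\begin{itemize}
\item[(S1)] The lower and upper covers of $T$ are its left and right mutations at indecomposable summands \cite[Theorem 2.35]{AI12}.
\item[(S2)] If $T$ is silting and $\Hom(T,W[>0])=0$, then $W\in\add T*\add T[1]*\dots*\add T[l]$ for some $l$. If $T\oplus W$ is presilting, then $W\in\add T$ \cite[Section 2]{AI12}.
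\item[(S3)] If a Krull--Schmidt triangulated category has an indecomposable silting object, then its shifts are the only basic silting objects \cite[Theorem 2.26]{AI12}.
\item[(S4)] For a presilting object $Q$, the quotient $\K(\Lambda)/\thick Q$ is a subfactor category, and hence Krull--Schmidt. Its silting objects are the images of the silting objects containing $Q$ \cite[Theorems 3.6 and 3.7]{IY18}. In particular, whether $Q$ is partial silting depends only on $\thick Q$.
\end{itemize}

\section{Thickenings of gentle algebras}\label{sec:thick}

Join a base point of $S^\times$ to each arc of a dissection $\zD$. Every corner then determines an element of $\pi$, and this makes $A(\zD)$ a $\pi$-graded algebra. In particular, $A=A(\zD_A)$ is $\pi$-graded. The formula in the introduction defines $R\otimes_\rho B$ for every $\pi$-graded dg algebra $B$. Here and below, $R$ is a finite dimensional local algebra.

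Let $B$ be an algebra graded by a group $G$, and let $V$ be a finite dimensional representation of $G$. We denote by $B_V$ the bimodule $V\otimes B$ with
\[
a(v\otimes b)c=gv\otimes abc\qquad\text{for $a$ of degree $g$.}
\]

\begin{definition}\label{def:thickening}
Let $\pi\to G$ be a homomorphism to a finitely generated free group, possibly trivial, and regard $A$ as $G$-graded. A \emph{thickening} of $A$ is a finite dimensional $G$-graded algebra $\Lambda$ with a homogeneous surjection $\Lambda\to A$ whose kernel $I_1$ has the following property. There is a chain of ideals
\[
\Lambda=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_n=0
\]
such that each $I_j/I_{j+1}$ is isomorphic, as a $\Lambda$-bimodule, to $A_{V_j}$ for some representation $V_j$ of $G$.
\end{definition}

A twisted product is a thickening with $G=\pi$ and $I_j=(\operatorname{rad}R)^j\otimes A$. For trivial $G$, the definition only asks that $\Lambda$ be built from copies of $A$ as a bimodule. This includes flat deformations over commutative finite dimensional local algebras.

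Fix a thickening $\Lambda$ and put $F=-\otimes_\Lambda A\colon\K(\Lambda)\to\K(A)$. Since $I_1$ is nilpotent, $FX=0$ implies $X=0$. Hence $F$ reflects isomorphisms.

Tensoring with $A_V$ replaces a differential entry $a$ of degree $g$ by $g\otimes a$. For a string complex these factors can be removed by a change of basis. For a band complex they multiply to the monodromy of $V$ along the curve. Thus
\begin{equation}\label{eq:twist}
P_\zg\otimes_AA_V\cong P_\zg^{\dim V},\qquad P(c,W)\otimes_AA_V\cong P(c,W\otimes V),
\end{equation}
where $P(c,-)$ is extended additively and $x$ acts on $V$ through the image of $c$ in $G$, for a suitable orientation of $c$. Call $Y\in\K(A)$ \emph{inert} if the curves of all its band summands have trivial image in $G$. In that case $Y\otimes_AA_V\cong Y^{\dim V}$ for every $V$.

\begin{lemma}\label{lem:inert}
If $X\in\K(\Lambda)$ and $\Hom(X,X[1])=0$, then $FX$ is inert.
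\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be a basis of $G$. Let $g_i$ act on $V=k\langle s_1,\dots,s_r\rangle/(s_1,\dots,s_r)^N$ by left multiplication with $1+s_i$. Then $V$ is an iterated extension of trivial representations. So $X\otimes_\Lambda\Lambda_V$ is an iterated extension of copies of $X$, and is therefore isomorphic to $X^{\dim V}$. Applying $F$ gives
\[
FX\otimes_AA_V\cong(FX)^{\dim V}\qquad\text{for every }N.
\]

Suppose that $FX$ has a summand $P(c,W)$ such that $c$ has image $g\neq1$ in $G$. By Magnus's embedding theorem, $g-1$ is a nonzero element of the domain $k\langle\!\langle s_1,\dots,s_r\rangle\!\rangle$. Hence the largest Jordan block of $g$ on $V$ grows without bound with $N$. The same holds for $x$ on $W\otimes V$, since $W$ contains an eigenvector. By \eqref{eq:twist}, the objects $FX\otimes_AA_V$ involve infinitely many indecomposables as $N$ varies. This contradicts the Krull--Schmidt theorem.
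\end{proof}

\begin{lemma}\label{lem:degree}
Let $X,X'\in\K(\Lambda)$ with $FX$ inert. Then $\Hom^\bullet(X,X')$ and $\Hom^\bullet(FX,FX')$ are both zero, or have the same highest and the same lowest nonzero degree. If they vanish in positive degrees, then $\Hom(X,X')\to\Hom(FX,FX')$ is surjective.
\end{lemma}

\begin{proof}
Put $C_j=\cHom_\Lambda(X,X'I_j)$. By adjunction and inertness,
\[
C_j/C_{j+1}\cong\cHom_A(FX,FX'\otimes_AA_{V_j})\cong\cHom_A(FX\otimes_AA_{V_j^*},FX')\simeq\cHom_A(FX,FX')^{\dim V_j}.
\]
Suppose that $\Hom^\bullet(FX,FX')$ is concentrated in degrees $[d',d]$. Then so is the cohomology of every $C_i/C_j$. Therefore $H^d(C_0)\to H^d(C_0/C_1)$ is surjective and $H^{d'}(C_{n-1})\to H^{d'}(C_0)$ is injective. All assertions follow.
\end{proof}

\section{Silting mutation}\label{sec:mutation}

For an arc $\zg$ of a silting dissection $\zD$, let $\mu^\pm_\zg(\zD)$ be the mutation defined in \cite[Section 3]{CS20}. By \cite[Theorem 1]{CS20}, it represents $\mu^\pm_{P_\zg}(P_\zD)$.

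\begin{theorem}\label{thm:mutation}
Let $\Lambda$ be a thickening of $A$. For every presilting collection $L$ there is an object $X_L\in\K(\Lambda)$, unique up to isomorphism, with $FX_L\cong P_L$. Moreover, the following hold.
\begin{enumerate}
\item $X_L=\bigoplus_{\zg\in L}X_\zg$ with $X_\zg$ indecomposable, and the objects $X_L$ are precisely the basic presilting objects of $\K(\Lambda)$.
\item $X_L$ is silting, or tilting, if and only if $P_L$ is. The functor $F$ induces an isomorphism of posets $\silt\Lambda\to\silt A$.
\item For every arc $\zg$ of a silting dissection $\zD$ we have $\mu^\pm_{X_\zg}(X_\zD)\cong X_{\mu^\pm_\zg(\zD)}$, and $F$ preserves the exchange triangles. In particular, these have at most two middle terms.
\end{enumerate}
\end{theorem}

\begin{proof}
A presilting object of $\K(A)$ has no band summand, so it is inert. By Lemmas \ref{lem:inert} and \ref{lem:degree}, an object $X$ is therefore presilting if and only if $FX$ is.

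Let $Y\in\K(A)$ be presilting. Lift its terms to a graded projective $\Lambda$-module $X$, and its differential to a map $\partial$ of degree one. Suppose that $\partial^2X\subseteq XI_j$ for some $j\geq1$. Since $\partial^2$ commutes with $\partial$, it defines a class in $\Hom(Y,Y\otimes_AA_{V_j}[2])=0$. So there is a map $h\colon X\to XI_j$ of degree one with $\partial^2\equiv\partial h+h\partial$ modulo $XI_{j+1}$. As $I_j^2\subseteq I_{j+1}$, we get $(\partial-h)^2X\subseteq XI_{j+1}$. After finitely many steps we obtain a complex lifting $Y$.

By Lemma \ref{lem:degree}, the identity of $Y$ lifts to a morphism between any two lifts, and this is an isomorphism. Thus $F$ gives a bijection on isomorphism classes of presilting objects. It is additive, so (1) follows from (G5).

If $X$ is silting, then so is $FX$, since $F\Lambda=A$. Conversely, let $Y=FX$ be silting and let $W\in\K(\Lambda)$. After a shift, (S2) gives $FW\in\add Y*\dots*\add Y[l]$. The first map $Y_0\to FW$ of this filtration lifts, by Lemma \ref{lem:degree}, to a map $X_0\to W$ with $X_0\in\add X$. The image under $F$ of its cone has a shorter filtration. By induction, and since $F$ kills no nonzero object, $W\in\thick X$. The statements on tilting objects and on the order follow from Lemma \ref{lem:degree}. This proves (2).

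For (3), write $X_\zD=Q\oplus X_\zg$. Lift the minimal left $\add FQ$-approximation of $P_\zg$ to $a\colon X_\zg\to Q_0$, and let $X'$ be the cone of $a$. Then $Q\oplus X'$ lifts $P_{\mu^+_\zg(\zD)}$, so it is $X_{\mu^+_\zg(\zD)}$. In particular $\Hom(X',Q[1])=0$, so $a$ is a left $\add Q$-approximation. It is minimal because $Fa$ is minimal and $F$ reflects isomorphisms. Right mutation is dual.
\end{proof}

\section{Silting reduction}\label{sec:reduction}

In this section $\Lambda=R\otimes_\rho A$. For every graded arc $\zg$ we put $X_\zg=P_\zg\otimes_A\Lambda$. This agrees with the previous notation.

\subsection{Changing the dissection}
Let $B$ be a $\pi$-graded dg algebra, and let $P,P'$ be finite twisted complexes of projective $B$-modules with homogeneous differentials. The induced module $\widehat P=P\otimes_B(R\otimes_\rho B)$ is $P\otimes R$ as a vector space. The algebra $R$ acts on it by the endomorphisms $r(y\otimes s)=y\otimes\rho_g^{-1}(r)s$, for $y$ of degree $g$. This action identifies $\widehat P$ with $R\otimes P$ as a $B$-module. By adjunction,
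\begin{equation}\label{eq:hom}
\cHom(\widehat P,\widehat{P'})=R\otimes\cHom_B(P,P').
\end{equation}
A map $u$ of degree $g\in\pi$ satisfies $ur=\rho_g(r)u$. So composition in \eqref{eq:hom} is that of a twisted product.

\begin{proposition}\label{prop:change}
For every admissible dissection $\zD$ with arbitrary gradings, $\REnd(X_\zD)$ is quasi-isomorphic to $R\otimes_\rho A(\zD)$. Consequently $\K(\Lambda)\simeq\per(R\otimes_\rho A(\zD))$.
\end{proposition}

\begin{proof}
Lifting the arcs of $\zD$ to the universal cover of $S^\times$ gives a $\pi$-grading of $P_\zD$. Then $\mathcal B=\cHom_A(P_\zD,P_\zD)$ is $\pi$-graded, and its cohomology is the $\pi$-graded algebra $A(\zD)$.

The group $\pi$ is the fundamental group of the quiver of $A(\zD)$. So there are a homomorphism $\chi\colon\pi\to\mathbb Z$ and integers $n_\za$ such that every path from $\za$ to $\zb$ of degree $g\in\pi$ has cohomological degree $\chi(g)+n_\zb-n_\za$. The component $\mathcal B_g(\za,\zb)$ has cohomology only in this degree. The truncations $\tau_{\leq\chi(g)+n_\zb-n_\za}\mathcal B_g(\za,\zb)$ form a dg subalgebra, with homogeneous quasi-isomorphisms to $\mathcal B$ and to $A(\zD)$. Now apply $R\otimes_\rho-$ and use \eqref{eq:hom}. Since $X_\zD$ generates $\K(\Lambda)$, the last claim follows from \cite{K94}.
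\end{proof}

\subsection{Cutting the surface}
Let $L$ be a presilting collection. Choose a graded admissible dissection $\zD\supseteq L$, and let $e\in A(\zD)$ be the idempotent of $L$. Let $A_L$ be the graded gentle algebra of the dissection of $S_L$ given by $\zD\setminus L$.

We use the following result of \cite[Sections 2 and 3]{CJS22}. Resolving the relations at the vertices in $L$ gives a dg quiver algebra $\widetilde B$ and a quasi-isomorphism $\widetilde B\to A(\zD)$. One has $\widetilde B/\widetilde Be\widetilde B=A_L$, and the cone of $\widetilde B\to A_L$ lies in the localizing subcategory generated by $e\widetilde B$. The new arrows of $\widetilde B$ are indexed by paths in the quiver of $A(\zD)$, so both maps are homogeneous for the $\pi$-grading.

\begin{theorem}\label{thm:reduction}
There is a triangle equivalence $\K(\Lambda)/\thick X_L\simeq\per(R\otimes_\rho A_L)$. For graded arcs $\za$ and $\zb$ we have
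\[
\Hom^\bullet_{\K(\Lambda)/\thick X_L}(X_\za,X_\zb)\cong R\otimes\Hom^\bullet_{\K(A)/\thick P_L}(P_\za,P_\zb).
\]
\end{theorem}

\begin{proof}
Put $E=R\otimes_\rho\widetilde B$ and $C=R\otimes_\rho A_L$. By Proposition \ref{prop:change} we have $\K(\Lambda)\simeq\per E$, with $X_L$ corresponding to $eE$. The map $E\to C$ is obtained from $\widetilde B\to A_L$ by the exact functor $-\otimes_{\widetilde B}E$. So its cone lies in the localizing subcategory generated by $eE$. Since $e$ vanishes in $C$, the functor $-\otimes^{\mathbf L}_EC$ is the quotient of the derived category of $E$ by that subcategory.

By \cite[Theorem 2.1]{N92}, the functor $\per E/\thick eE\to\per C$ is an equivalence up to direct summands. Its source is idempotent complete by (S4), so it is an equivalence.

All functors used are induced from homogeneous bimodules for $R=k$. So the image of $X_\za$ is induced from the image of $P_\za$, which is a $\pi$-graded perfect $A_L$-module. The last formula follows from \eqref{eq:hom}.
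\end{proof}

Suppose that $L$ is a single arc which is not a loop, and that $\za$ and $\zb$ define arcs of $S_L$. By \cite[Theorem 3]{CS20}, the dimension of the above space is $\dim R$ times their oriented intersection number in $S_L$.

\section{Recovering the algebra from its silting poset}\label{sec:converse}

\begin{theorem}\label{thm:converse}
Suppose that the surface of $A$ has at least three $\circ$-points and no short polygon. A finite dimensional algebra $\Lambda$ satisfies $\silt\Lambda\cong\silt A$ if and only if it is derived equivalent to a twisted product $R\otimes_\rho A$.
\end{theorem}

One implication is Theorem \ref{thm:mutation}. For the other, we assume the hypotheses on $A$ and fix an isomorphism of posets $\phi\colon\silt A\to\silt\Lambda$.

\subsection{Information contained in the poset}
The following proposition holds for any two finite dimensional algebras.

\begin{proposition}\label{prop:poset}
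The map $\phi$ extends to a bijection between isomorphism classes of basic partial silting objects, compatible with shifts and direct summands. For basic partial silting objects $P$ and $Q$,
\begin{enumerate}
\item $\Hom(P,Q[>0])=0$ if and only if $\Hom(\phi P,\phi Q[>0])=0$;
\item $P\in\thick Q$ if and only if $\phi P\in\thick\phi Q$.
\end{enumerate}
In particular, $\phi$ preserves the vanishing and the highest nonzero degree of $\Hom^\bullet(P,Q)$.
\end{proposition}

\begin{proof}
Let $T=Q\oplus U\geq W$ be silting objects. The exchange triangle shows that $\mu^+_U(T)\geq W$ if and only if every map $U\to W$ factors through $\add Q$. Equivalently, no summand of $U$ occurs in the minimal right $\add T$-approximation of $W$. Hence $\mu^+_U(T)$, for $U\neq0$, is the meet of the mutations at the indecomposable summands of $U$. Dually, $\mu^-_U(T)$ is a join. Taking $U=T$ and using (S1), we see that $\phi$ commutes with the shift.

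Let $U$ and $U'$ be indecomposable summands of $T$. The minimal right $\add T$-approximation of $\mu^-_{U'}(T)[1]$ has source $U'$. So $\mu^+_U(T)\geq\mu^-_{U'}(T)[1]$ if and only if $U\not\cong U'$. It follows that lower covers and upper covers induce the same bijection between the summands of $T$ and those of $\phi T$.

For $T=Q\oplus U$, let $T_n=Q\oplus U_n$ be the result of $n$ left mutations keeping $Q$, or of $-n$ right mutations if $n<0$. Let $Q'$ be the summand of $\phi T$ corresponding to $Q$. The largest common summand of $T_n$ and $T_{n+1}$ is $Q$. So the preceding paragraphs give inductively $\phi(T_n)=(\phi T)_n$, where the latter mutations keep $Q'$. For $n>0$ the exchange triangles give
\begin{equation}\label{eq:iterate}
U_n\in\add Q*\dots*\add Q[n-1]*U[n],\qquad U_{-n}\in U[-n]*\add Q[1-n]*\dots*\add Q.
\end{equation}
By \eqref{eq:iterate} and (S2), a silting object $W$ contains $Q$ if and only if $T_{-n}\geq W\geq T_n$ for some $n>0$. Thus $\phi$ maps the silting objects containing $Q$ onto those containing $Q'$. Since $Q'$ is the largest common summand of the latter, it depends only on $Q$. We put $\phi Q=Q'$.

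By \eqref{eq:iterate}, the condition $\Hom(P,Q[>0])=0$ holds if and only if there are silting objects $T\geq W$ containing $P$ and $Q$ respectively. Indeed, one can mutate a completion of $P$ far to the right and a completion of $Q$ far to the left. This proves (1).

For (2), it suffices to show that $P\in\thick Q$ if and only if there is an integer $c$ with $\Hom(T_n,P[>c])=0$ for all $n\geq0$. The condition is necessary because $\Hom(T_n,Q[>0])=0$. Conversely, suppose that it holds. Modulo $\thick Q$, the object $T_n$ becomes the silting object $T[n]$. By (S2), we get $\Hom(T[n],P[>c])=0$ in the quotient for all $n\geq0$. So $P$ vanishes there.
\end{proof}

From now on we write $X_\zg=\phi(P_\zg)$ whenever $P_\zg$ is partial silting.

\subsection{Directed dissections}

\begin{definition}
A \emph{directed dissection} is an ordered admissible dissection $(\zg_1,\dots,\zg_n)$ in which every loop is small, and in which the indices of the ends at each $\circ$-point are weakly increasing.
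\end{definition}

For $j>i$ we then have $\Hom^\bullet(P_{\zg_j},P_{\zg_i})=0$. By (G6), a directed dissection can be graded so that all corners have negative degree. In particular, it can be graded to be silting.

A connected marked surface with at least two $\circ$-points has a directed dissection. To see this, enclose the punctures by small loops which come first at some $\circ$-point. The remaining unpunctured surface has a full exceptional sequence \cite{CJS22,CS22}, and this is a directed dissection without loops.

Let $\za,\zb$ be consecutive terms of a directed dissection. Slide along $\zb$ each end of $\za$ which lies at an endpoint of $\zb$. It then comes directly after the other end of $\zb$. If $\za^*$ is the resulting arc, replacing $(\za,\zb)$ by $(\zb,\za^*)$ gives a new directed dissection. We call this operation and its inverse \emph{moves}. Thus two consecutive terms can be interchanged while either one is kept unchanged. By (G3), the two pairs generate the same thick subcategory.

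A \emph{simple pair at $p$} consists of two simple non-loop arcs $(\za,\zb)$ which meet only at the $\circ$-point $p$, with $\za$ first. If such a pair is consecutive, moves act by $(\za,\zb)\mapsto(\zb,\zg)\mapsto(\zg,\za)$, where $\zg$ is the smoothing at $p$.

Fix a class $\cO$ of directed dissections under moves. An \emph{arc of $\cO$} is a term of one of its members. We write $\za\prec\zb$ if $\za$ precedes $\zb$ in some member. In that case they are consecutive in some member, since the terms between them can be moved past $\zb$.

\begin{lemma}\label{lem:leaf}
For each $\circ$-point $p$ there is a silting object $Q_p\oplus P_{\delta_p}$ with the following properties.
\begin{enumerate}
\item $\delta_p$ is a non-loop arc of $\cO$ with an end of value $0$ at $p$.
\item $\Hom(Q_p,P_{\delta_p}[\geq0])=0$.
\item $P_\zg\in\thick Q_p$ for every arc $\zg$ not ending at $p$.
\end{enumerate}
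\end{lemma}

\begin{proof}
Start with a member of $\cO$. Slide each loop based at $p$ along a non-loop arc, and then move all loops to the front. Attach to each remaining arc the transposition of its endpoints. These transpositions generate the symmetric group on the $m\geq3$ $\circ$-points, and moves act on them by Hurwitz moves.

The Hurwitz action is transitive on generating sequences of transpositions with given length $l$ and given product $\tau$ \cite{K88}. For $m\geq2$, such a sequence exists exactly when $l-(m+c-2)$ is even and nonnegative, where $c$ is the number of cycles of $\tau$. If $\tau$ moves $p$, write $\tau=\tau'\cdot(p\,q)$ with $\tau'$ fixing $p$. Otherwise write $\tau=\tau'\cdot(p\,q)(p\,q)$ for any $q\neq p$. Apply the existence criterion to $\tau'$ on the other $m-1$ points. We obtain a member of $\cO$ of one of the following two forms.

\emph{Case 1: the last term $\zb$ is the only arc ending at $p$.} Put $\delta_p=\zb$, and let $Q_p$ be the sum of the other terms, graded so that all corners are negative.

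\emph{Case 2: the last two terms $\za,\zb$ both join $p$ to $q$, and are the only arcs ending at $p$.} Let $a$ and $b$ be the corners from $\za$ to $\zb$ at $q$ and at $p$ respectively. The polygon containing $a$ is bounded by $\za$, $\zb$ and a boundary segment from $p$ to $p$. So $p$ is the only $\circ$-point of its boundary component, and smoothing $a$ gives the loop along that component. The corner of this loop has degree $|b|-|a|+1$. This is at least $3$, by (G6) and the absence of short polygons.

Choose the gradings with $|b|=0$, and let $C$ be the cone of $b$, a loop at $q$. Then $C\oplus P_\zb$ is a mutation of the silting object $P_\za\oplus P_\zb$ of $\thick(P_\za\oplus P_\zb)$. The space $\Hom^\bullet(C,P_\zb)$ is concentrated in degree $|a|+1<0$. Put $\delta_p=\zb$, and let $Q_p$ be the sum of $C$ and of suitable shifts of the earlier terms.

In both cases (1) and (2) hold after an overall shift. The point $p$ is a leaf of the resulting dissection. So a reduced edge path not ending at $p$ avoids $\delta_p$, which gives (3).
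\end{proof}

\begin{lemma}\label{lem:third}
Let $\za$ and $\zb$ be non-loop arcs of $\cO$, both with endpoints $p$ and $q$. In each of the following cases there are arcs $\zg'\prec\zg$ starting at a third $\circ$-point, one ending at $p$ and the other at $q$, with the stated properties.
\begin{enumerate}
\item If $\za\prec\zb$, then $\za\prec\zg\prec\zb$ and $\za,\zb\prec\zg'$, and $P_\zb\in\thick(P_\zg\oplus P_{\zg'})$.
\item If $(\za,\ell)\mapsto(\ell,\zb)$ is a move in $\cO$, where $\ell$ is a loop at $q$, then $\zg\prec\za,\zb\prec\zg'$, and one of $P_\za,P_\zb$ lies in $\thick(P_\zg\oplus P_{\zg'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the pair $(\za,\zb)$, respectively $(\za,\ell)$, unchanged to the end of the sequence. The dissection is connected and has at least three $\circ$-points. So some other term $\zg_0$ has exactly one endpoint in $\{p,q\}$. Move it unchanged to the place just before the pair.

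In (1), use the moves $(\zg_0,\za,\zb)\mapsto(\za,\zg,\zb)\mapsto(\za,\zb,\zg')$.

In (2), put $\zg=\zg_0$. If $\zg$ ends at $q$, use $(\zg,\za,\ell)\mapsto(\za,\zg',\ell)\mapsto(\za,\ell,\zg')$. If it ends at $p$, use $(\zg,\ell,\zb)\mapsto(\ell,\zg,\zb)\mapsto(\ell,\zb,\zg')$. At the start and at the end of either chain, the pairs $(\za,\ell)$ and $(\ell,\zb)$ can be interchanged.
\end{proof}

\begin{lemma}\label{lem:chain}
Any two non-loop arcs of $\cO$ ending at $p$ are connected by a chain of simple pairs $\za\prec\zb$ at $p$.
\end{lemma}

\begin{proof}
Two such arcs in the same member of $\cO$ form a simple pair, or are connected by Lemma \ref{lem:third}(1). Every member contains such an arc. It remains to consider a move $(\za,\zb)\mapsto(\zb,\za^*)$ which retains no non-loop arc at $p$. Then $\za$ and $\za^*$ are distinct non-loop arcs ending at $p$. If $\zb$ is not a loop, it does not end at $p$, and $\za^*\prec\za$ is a simple pair at $p$. If $\zb$ is a loop, use Lemma \ref{lem:third}(2).
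\end{proof}

\subsection{The coefficient algebra}

\begin{lemma}\label{lem:triangle}
Let $(\za,\zb)$ be a simple pair whose corner has degree zero, and suppose that $P_\za\oplus P_\zb$ is partial silting. Let $P_\zg$ be the cone of the corner. There is a morphism $a\colon X_\za\to X_\zb$, with cone in $\thick X_\zg$, which freely generates $\Hom^\bullet(X_\za,X_\zb)$ over each of $\End^\bullet(X_\za)$ and $\End^\bullet(X_\zb)$. In particular, these graded algebras are isomorphic.
\end{lemma}

\begin{proof}
The objects $P_\za\oplus P_\zb$, $P_\zb\oplus P_\zg$ and $P_\zg[-1]\oplus P_\za$ are presilting and generate the same thick subcategory. By (S4), they are all partial silting. By Proposition \ref{prop:poset}, any two of $X_\za,X_\zb,X_\zg$ generate the same thick subcategory $\mathcal U$, and
\[
\Hom^\bullet(X_\za,X_\zg)=0=\Hom^\bullet(X_\zg,X_\zb).
\]
So the functor $\mathcal U\to\mathcal U/\thick X_\zg\simeq\thick X_\za$ is bijective on morphisms from $X_\za$ and on morphisms to $X_\zb$, in every degree. Both objects become indecomposable silting objects of the quotient. By (S3), some $a\colon X_\za\to X_\zb[d]$ becomes an isomorphism. It is then a free generator on both sides, and $d$ is the highest nonzero degree of $\Hom^\bullet(X_\za,X_\zb)$. Hence $d=0$ by Proposition \ref{prop:poset}.
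\end{proof}

\begin{lemma}\label{lem:zero}
The class $\cO$ can be chosen so that $\End^\bullet(X_\zg)$ is concentrated in degree zero for every non-loop arc $\zg$ of $\cO$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:chain} and \ref{lem:triangle}, it suffices to find one non-loop arc with this property in some directed dissection. Let $\Theta$ be the silting dissection with $\add\phi(P_\Theta)=\add\Lambda$, and let $\za\in\Theta$ be a non-loop arc. Then $\End^\bullet(X_\za)$ is concentrated in degree zero.

A simple non-loop arc belongs to a directed dissection if and only if every component of its cut surface has one. Indeed, the arc can be moved to the last place and then cut. Conversely, directed dissections of the components lift so that the arc comes last at both its endpoints. So we are done unless $S_\za=S_1\sqcup S_2$, where $S_1$ has one $\circ$-point and $S_2$ has at least two.

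In that case choose a directed dissection of $S_2$. Lift it to $S$ so that its ends at the contracted point come before $\za$. It has a non-loop arc at the contracted point, and we let $\zb$ be its lift. Add $\za$ and the arcs of $\Theta$ on the side of $S_1$. If the lifted arcs are graded suitably, with large end values, the result is a silting dissection. So Lemma \ref{lem:triangle} applies to the simple pair $(\zb,\za)$ after a shift, and $\End^\bullet(X_\zb)\cong\End^\bullet(X_\za)$.

Finally, $S_\zb$ is obtained from $(S_2)_\zb$ by attaching $S_1$ to one component, which then has at least two $\circ$-points. So every component of $S_\zb$ has a directed dissection, and $\zb$ belongs to one of $S$.
\end{proof}

We fix such a class $\cO$.

\subsection{A functor for each marked point}
For a $\circ$-point $p$, consider the silting object $T_p=\phi Q_p\oplus X_{\delta_p}$ given by Lemma \ref{lem:leaf}, and the local algebra $R_p=\End(X_{\delta_p})$. By Proposition \ref{prop:poset}(1) we have $\Hom(\phi Q_p,X_{\delta_p})=0$. So $R_p$ is the quotient of $\End(T_p)$ by the idempotent of $\phi Q_p$. Extension of scalars along $\tau_{\leq0}\REnd(T_p)\to\End(T_p)\to R_p$ defines a triangle functor
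\[
\ev_p\colon\K(\Lambda)\longrightarrow\K(R_p),
\]
which comes from a dg functor. It sends $X_{\delta_p}$ to $R_p$ and is bijective on its endomorphisms. It factors through the silting reduction at $\phi Q_p$. So by Proposition \ref{prop:poset}(2), it kills $X_\zg$ for every arc $\zg$ of $\cO$ not ending at $p$. Let $\ev=(\ev_p)_p$ be the resulting functor to $\prod_p\K(R_p)$.

\begin{lemma}\label{lem:ev}
Let $\za$ and $\zb$ be graded non-loop arcs of $\cO$.
\begin{enumerate}
\item If $\za$ has an end $x$ at $p$, then $\ev_pX_\za\cong R_p[-f(x)]$, and $\ev_p$ is bijective on $\End^\bullet(X_\za)$.
\item If $\za\prec\zb$, then $\ev$ is bijective on $\Hom^\bullet(X_\za,X_\zb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\za\prec\zb$ be a simple pair at $p$ with corner of degree zero, and let $a$ be the morphism of Lemma \ref{lem:triangle}. The smoothing does not end at $p$, so $\ev_p(a)$ is an isomorphism. Since $a$ is a free generator on both sides, (1) holds for $\za$ at $p$ if and only if it holds for $\zb$. In that case (2) holds for this pair. Statement (1) is true for $\delta_p$ by Lemma \ref{lem:zero}, so it is true in general by Lemma \ref{lem:chain}.

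This also proves (2) for arcs with one common endpoint. If there is none, both morphism spaces vanish. If there are two, take $\zg$ and $\zg'$ from Lemma \ref{lem:third}(1). The objects $W$ such that $\ev$ is bijective on $\Hom^\bullet(X_\za,W)$ form a thick subcategory. It contains $X_\zg$ and $X_{\zg'}$, and hence $X_\zb$ by Proposition \ref{prop:poset}(2).
\end{proof}

\begin{lemma}\label{lem:loop}
Let $\zD$ be a graded member of $\cO$ in which the loops come first. Let $\ell\in\zD$ be a loop at $q$, with ends $x<y$.
\begin{enumerate}
\item For every later term $\zb$ of $\zD$, the functor $\ev$ is bijective on $\Hom^\bullet(X_\ell,X_\zb)$.
\item There is an object $Z_\ell$ with $\thick Z_\ell=\thick X_\ell$ and $\ev_qZ_\ell\cong R_q[-f(x)]\oplus R_q[-f(y)]$. The algebra $\End^\bullet(Z_\ell)$ vanishes in positive degrees, and $\ev_q$ is bijective on it in negative degrees. Moreover, $\End(Z_\ell)$ maps bijectively to the endomorphism algebra of each of the two summands.
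\end{enumerate}
\end{lemma}

\begin{proof}
First let $\zb$ be any non-loop arc from $q$ to some $p$ with $\ell\prec\zb$. Define $\za$ by the move $(\za,\ell)\mapsto(\ell,\zb)$. Grade $\za$ and $\zb$ so that their ends at $q$ have values $f(x)$ and $f(y)$. By (G3) there is a triangle
\[
P_\za\to P_\ell\to P_\zb\to P_\za[1],
\]
whose last map is the corner at $p$. By (G6) and the absence of short polygons, $f(y)-f(x)\leq-2$. So $P_\zb\oplus P_\za[1]$ is presilting, and it is partial silting by (S4). Proposition \ref{prop:poset} gives $\thick(X_\za\oplus X_\zb)=\thick(X_\ell\oplus X_\zb)$.

We claim that
\begin{equation}\label{eq:bigon}
\ev_q\text{ is bijective on }\Hom^\bullet(X_\za,X_\zb),\qquad\ev_p\text{ is bijective on }\Hom^\bullet(X_\zb,X_\za).
\end{equation}
Take $\zg$ and $\zg'$ from the proof of Lemma \ref{lem:third}(2). If $\zg$ ends at $q$, then $X_\za\in\thick(X_\zg\oplus X_{\zg'})$, and it suffices to check \eqref{eq:bigon} with $\za$ replaced by $\zg$ and by $\zg'$. If $\zg$ ends at $p$, we replace $\zb$ instead. In each resulting statement, either the two arcs form a simple pair at the relevant point and Lemma \ref{lem:ev} applies, or both morphism spaces vanish. This proves the claim.

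(1) By \eqref{eq:bigon} and Lemma \ref{lem:ev}(1), the functor $\ev_q$ is bijective on $\Hom^\bullet(W,X_\zb)$ for $W=X_\za$ and for $W=X_\zb$. Hence it is so for $W=X_\ell$. The other components of $\ev$ kill $X_\ell$. This settles all non-loop arcs $\zb\succ\ell$ ending at $q$. For terms not ending at $q$, both spaces vanish.

For a later loop $\ell'$ at $q$, choose a non-loop term $\zb'$ at $q$, and make $(\ell,\ell',\zb')$ consecutive. A move gives $(\ell,\za',\ell')$. We have $X_{\ell'}\in\thick(X_{\za'}\oplus X_{\zb'})$ as above, and the assertion is already known for $\za'$ and $\zb'$.

(2) Choose a non-loop term $\zb$ at $q$, and let $\za$ and the gradings be as above. By \eqref{eq:bigon} and Lemma \ref{lem:ev}(1), there is a morphism $a\colon X_\zb\to X_\za[1]$ with $\ev_p(a)$ invertible. It freely generates $\Hom^\bullet(X_\zb,X_\za)$ on both sides. Define $Z_\ell$ by a triangle
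\[
X_\za\to Z_\ell\to X_\zb\xrightarrow{\ a\ }X_\za[1].
\]
Then $\Hom^\bullet(X_\zb,Z_\ell)=0=\Hom^\bullet(X_\zb,X_\ell)$. So $\thick Z_\ell$ and $\thick X_\ell$ both equal the right orthogonal of $X_\zb$ in $\thick(X_\za\oplus X_\zb)$.

Since $f(y)\neq f(x)-1$, we have $\ev_q(a)=0$. This gives the formula for $\ev_qZ_\ell$. As $\za\prec\ell$, we have $\Hom^\bullet(Z_\ell,X_\za)=0$. Together with (1), this yields
\[
\End^\bullet(Z_\ell)\cong\Hom^\bullet(Z_\ell,X_\zb)\cong\Hom^\bullet\bigl(R_q[-f(x)]\oplus R_q[-f(y)],\,R_q[-f(y)]\bigr).
\]
This proves everything except the assertion on the summand $R_q[-f(x)]$. Every endomorphism of $X_\za$ extends to an endomorphism of the triangle, because $a$ is a generator on both sides. So $\End(Z_\ell)\to\End(R_q[-f(x)])$ is surjective. Both algebras have dimension $\dim R_q$, so it is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
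Choose $\zD\in\cO$ with the loops first, and grade it so that all corners have negative degree. Put $Z_\zg=X_\zg$ for the non-loop arcs, and take $Z_\ell$ from Lemma \ref{lem:loop} for the loops. Since $\phi(P_\zD)$ is silting, $Z=\bigoplus_{\zg\in\zD}Z_\zg$ generates $\K(\Lambda)$.

We have $\ev_pZ\cong\bigoplus_xN_x$, where $x$ runs over the ends at $p$ and $N_x=R_p[-f(x)]$. These summands lie in distinct degrees. Let $\mathcal M_p$ be the graded endomorphism algebra of $\bigoplus_xN_x$. Put $\mathcal M=\prod_p\mathcal M_p$ and $B=\End^\bullet(Z)$. There are no morphisms from later to earlier summands of $Z$, by Proposition \ref{prop:poset}. So Lemmas \ref{lem:ev} and \ref{lem:loop} show that $\ev$ embeds $B$ into $\mathcal M$, with
\[
B^{>0}=0,\qquad B^0=\prod_{\zg\in\zD}\End(Z_\zg),\qquad B^{<0}=\mathcal M^{<0}=\bigoplus_{x<y}\Hom^\bullet(N_x,N_y).
\]
The last sum runs over the corners of $\zD$. Moreover, $\End(Z_\zg)\to\End(N_x)$ is an isomorphism for both ends $x$ of $\zg$.

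For every arrow of $A(\zD)$, given by neighbouring ends $x<y$, choose an invertible element of $\Hom^\bullet(N_x,N_y)$. Conjugation by these elements gives isomorphisms between the local algebras $\End(Z_\zg)$. They form a local system on the quiver of $A(\zD)$, that is, a local algebra $R$ with a homomorphism $\rho\colon\pi\to\Aut R$. The product of the chosen elements along a nonzero path freely generates the summand of $B^{<0}$ belonging to the corresponding corner. The product along a relation is zero. Thus $B\cong R\otimes_\rho A(\zD)$.

It remains to prove formality. Let $\mathcal E$ be a cofibrant dg algebra, concentrated in nonpositive degrees, which is quasi-isomorphic to $\REnd(Z)$. The dg algebra $\REnd(\ev_pZ)$ is quasi-isomorphic to $\mathcal M_p$ with zero differential. Since $\ev$ comes from dg functors and $\mathcal E$ is cofibrant, there is a morphism of dg algebras $\mathcal E\to\mathcal M$ which induces the embedding $B\subseteq\mathcal M$ on cohomology. Its image lies in $B$, because all elements of $\mathcal E^0$ are cocycles and $B^{<0}=\mathcal M^{<0}$. So it is a quasi-isomorphism $\mathcal E\to B$. With Proposition \ref{prop:change} we obtain
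\[
\K(\Lambda)\simeq\per\bigl(R\otimes_\rho A(\zD)\bigr)\simeq\K(R\otimes_\rho A).
\]
By \cite{R89}, the algebras $\Lambda$ and $R\otimes_\rho A$ are derived equivalent. \qed

\begin{corollary}\label{cor:gldim}
Let $A$ be as in Theorem \ref{thm:converse}, and let $\Lambda$ have finite global dimension. Then $\silt\Lambda\cong\silt A$ if and only if $\Lambda$ and $A$ are derived equivalent.
\end{corollary}

\begin{proof}
Finiteness of the global dimension is a derived invariant. If $R\otimes_\rho A$ has finite global dimension, then a simple module has a finite projective resolution. Since $R\otimes_\rho A$ is free over $R$, this restricts to a finite projective resolution of $k$ over $R$. Hence $R=k$.
\end{proof}

\begin{example}\label{ex:short}
Let $A$ have three indecomposable projectives $P_1,P_2,P_3$, with morphisms generated by $a\colon P_1\to P_2$, $b\colon P_2\to P_3$ and $c\colon P_1\to P_3$, subject to $ba=0$. Its surface has three $\circ$-points, and the polygon containing $a$ and $b$ is short. Put $D=k[t]/(t^2)$, and let $\Lambda$ be the $D$-algebra with the same generators and the relation $ba=tc$. It is a thickening of $A$, so $\silt\Lambda\cong\silt A$.

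The cone $X$ of $a$ in $\K(\Lambda)$ is presilting by Theorem \ref{thm:mutation}. The complex $\cHom(X,P_3)$ is $D\xrightarrow{t}D$, whose two cohomology groups are one-dimensional. Over $R\otimes_\rho A$, the dimension of each morphism space between presilting objects is divisible by $\dim R$, by \eqref{eq:hom}. So a derived equivalence between $\Lambda$ and $R\otimes_\rho A$ would force $R=k$. This is impossible, since the centre of $A$ is $k$ while the centre of $\Lambda$ contains $t$.
\end{example}

\end{document}
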